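# A short proof of the Konyagin–Shparlinski–Vyugin bound for polynomial equations in subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konyagin, Shparlinski and Vyugin bounded the number of points of a plane curve in $h$ cosets of $G\times G$, where $G$ is a multiplicative group of order $t$ in characteristic $p$. We give a short proof using one Wronskian and Bézout's theorem. For a curve of bidegree $(m,n)$, it improves their bound $12mn(m+n)g\,(ht)^{2/3}$ to $8mn\,(ht)^{2/3}$ and needs a weaker hypothesis on the curve.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$. Let $P\in k[X,Y]$ be irreducible, with $\deg_XP=m$ and $\deg_YP=n$, and let $G\subset k^*$ be a subgroup of order $t$. Write $P^\sharp$ for the homogeneous part of $P$ of lowest degree, and $g$ for the greatest common divisor of the differences between the total degrees of the monomials of $P$. Polynomials

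$$P_i(X,Y)=P(\lambda_iX,\mu_iY),\qquad \lambda_i,\mu_i\in k^*,\quad 1\le i\le h,$$

are called *$G$-independent* if $P_i(X,Y)$ is not proportional to $P_j(uX,vY)$ for any $i\ne j$ and $u,v\in G$.

The main theorem of [KSV] is the following.

**Theorem 1** ([KSV, Theorem 1.2]). *Suppose that $P^\sharp$ has at least two monomials and $g\ge1$. There is a constant $c_0(m,n)$ such that, if $P_1,\dots,P_h$ are $G$-independent and*

$$\max\{h^2,c_0(m,n)\}\le t\le \tfrac12p^{3/4}h^{-1/4},$$

*then*

$$\sum_{i=1}^h\#\{(u,v)\in G^2:P_i(u,v)=0\}<12mn(m+n)g\,h^{2/3}t^{2/3}.$$

The condition $g\ge1$ says that $P$ is not homogeneous. It is implicit in [KSV] and is necessary: $P=X-Y$ has $g=0$ and has $t$ zeros in $G^2$.

### Previous work

The linear case goes back to García and Voloch [GV] and to Heath-Brown and Konyagin [HBK]. Corvaja and Zannier [CZ] treated general curves for $h=1$, by estimating a Wronskian at all places of the function field. Adding their bound over $h$ cosets gives a factor $h$ instead of $h^{2/3}$.

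Makarychev and Vyugin [MV] proved bounds of this kind by Stepanov's method, and [KSV] extends their argument. That proof uses an auxiliary polynomial in three variables, recursions for the higher derivatives of an implicit function, a count of the equations for high-order vanishing, and a multiplicity lemma for sparse polynomials.

In 2026, Lewko [Le] and Miao and Xie [MX] proved a Szemerédi–Trotter theorem over arbitrary fields. Le Quang-Ham [LQ, Theorem 1.2] extended it to two-parameter families of curves. Applied to the $ht^2$ points of the cosets and the curves $P(uX,vY)=0$ with $u,v\in G$, his theorem gives the bound $O_{m,n}((ht)^{2/3}+h+ht^2/p)$. This route rests on a much longer argument and does not give the constant in Theorem 1.

The paper [KSV] also contains a conditional result on Markoff triples, which does not use Theorem 1. It has been superseded by the unconditional connectivity theorem for large $p$ of Bourgain–Gamburd–Sarnak and Chen (see [Ma]), and we do not discuss it.

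### What is new

Call $P$ *nondegenerate* if the exponent vectors of its monomials do not all lie on one line. This forces $m,n\ge1$. We prove the following inequality directly.

**Theorem 2.** *Let $P$ be irreducible and nondegenerate. Let $N$ be the number of zeros of $P$ in a union of $h\ge1$ distinct cosets of $G^2$ in $(k^*)^2$. For every real $T$ with*

$$\sqrt{2mnh}\le T\le\min\{t,\ p/(2t)\}$$

*we have*

$$N<\frac{4mnht}{T}+(T+m)(T+n).$$

The choice $T=(ht)^{1/3}$ gives Theorem 1 with $c_0=4m^2n^2$ and with $8mn$ in place of $12mn(m+n)g$.

The proof takes the Wronskian of a space of polynomials in $X^t,Y^t$ that vanish on the cosets. This costs only one linear condition per coset, and no multiplicities are imposed. The Wronskian automatically vanishes to high order at every solution, and it has small degree once a monomial factor is removed.

The use of a Wronskian comes from [CZ], and for $h=1$ our space is essentially theirs. The translation argument in Step 1 is a variant of one in [MV] and [KSV]. The Vandermonde computation in Step 2 is classical (see [SV]). Our contribution is to handle all $h$ cosets with one determinant, and to bound its degree by the elementary count of omitted monomials in Step 3. This removes all four ingredients of the Stepanov proof listed above. It also needs no genus and no local analysis at infinity.

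### The only tool

Say that $f$ has *bidegree at most $(a,b)$* if $\deg_Xf\le a$ and $\deg_Yf\le b$. Let $C\subset k^2$ be the curve $P=0$, and let $I_Q(f)$ be the intersection multiplicity of $P$ and $f$ at $Q\in C$. Bézout's theorem in $\mathbb P^1\times\mathbb P^1$ [Sh, Chapter 4, §2] gives

$$\sum_{Q\in C}I_Q(f)\le na+mb\qquad\text{if $P\nmid f$ and $f$ has bidegree at most $(a,b)$.}\tag{1}$$

We use three basic properties of $I_Q$ [Fu, §3.3]:

- At a smooth point of $C$, it is the order of vanishing of $f$ along $C$.
- It is always at least the multiplicity of $f$ at $Q$.
- It is unchanged if $f$ is multiplied by a polynomial that is nonzero at $Q$.

## 2. Proof of Theorem 2

Let $Z$ be the set of the $N$ zeros being counted. Put

$$A=\lceil T/n\rceil,\qquad B=\lceil T/m\rceil,\qquad r=AB-h,$$

and let $\mathcal M$ be the set of the $AB$ monomials $X^{it}Y^{jt}$ with $0\le i<A$ and $0\le j<B$. They all divide $X^aY^b$, where $a=(A-1)t$ and $b=(B-1)t$. Since $na<Tt$, $mb<Tt$ and $AB\ge T^2/(mn)$, the hypotheses on $T$ give

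$$a<\frac{t^2}{n},\qquad na+mb<2Tt\le p,\qquad r\ge\frac{T^2}{2mn}.\tag{2}$$

Each monomial in $\mathcal M$ is constant on each coset of $G^2$. So vanishing on a coset is one linear condition on the span of $\mathcal M$. We may therefore choose an $r$-dimensional subspace $V$ of this span whose elements vanish on all $h$ cosets. For a basis $f_1,\dots,f_r$ of $V$, define

$$\delta=XY\Big(P_Y\frac{\partial}{\partial X}-P_X\frac{\partial}{\partial Y}\Big),\qquad W=\det\big(\delta^if_j\big)_{0\le i<r,\ 1\le j\le r}\in k[X,Y].$$

A change of basis multiplies $W$ by a nonzero constant.

### Step 1. No nonzero $f\in V$ is divisible by $P$.

Choose three non-collinear exponent vectors of $P$. They form a triangle inside an $m\times n$ rectangle. Their differences generate a lattice $\Lambda\subseteq\mathbb Z^2$ whose index is twice the area of the triangle, hence at most $mn$.

If $P(uX,vY)$ is proportional to $P$, then $(i,j)\mapsto u^iv^j$ is a character of $\mathbb Z^2/\Lambda$. So there are at most $mn$ such pairs $(u,v)\in G^2$. Consequently, at least $t^2/(mn)$ of the irreducible polynomials $P(uX,vY)$, $(u,v)\in G^2$, are pairwise non-proportional.

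If $P$ divides $f$, then so do all of these polynomials, because $f(uX,vY)=f(X,Y)$. Each has degree $m$ in $X$, so $a\ge\deg_Xf\ge t^2/n$. This contradicts (2).

### Step 2. We have $P\nmid W$, and $I_Q(W)\ge r$ for every $Q\in Z$.

Let $Q=(x_0,y_0)$ be a smooth point of $C$ with $x_0y_0\ne0$. All but finitely many points of $C$ are of this kind. Suppose that $P_Y(Q)\ne0$; the case $P_X(Q)\ne0$ is symmetric. Expand polynomials along $C$ as power series in $z=X-x_0$. Since $dY/dz=-P_X/P_Y$ on $C$, the operator $\delta$ acts as $XYP_Y\,d/dz$. Let $c\ne0$ be the value of $XYP_Y$ at $Q$.

By Step 1, (1) and (2), every nonzero element of $V$ has order less than $p$ at $Q$. Gaussian elimination therefore gives a basis with

$$f_j=z^{e_j}+\cdots,\qquad 0\le e_1<\dots<e_r<p,$$

where trailing dots denote terms of higher order. By induction on $i$,

$$\delta^if_j=c^i\,e_j(e_j-1)\cdots(e_j-i+1)\,z^{e_j-i}+\cdots.$$

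(The displayed coefficient is zero when $i>e_j$.) The polynomial $e(e-1)\cdots(e-i+1)$ is monic of degree $i$ in $e$, so Vandermonde's formula gives

$$W=c^{\binom r2}\prod_{i<j}(e_j-e_i)\;z^{\,e_1+\dots+e_r-\binom r2}+\cdots.$$

The leading coefficient is nonzero because $0<e_j-e_i<p$. Hence $P\nmid W$. If moreover $Q\in Z$, then every $f_j$ vanishes at $Q$. Thus $e_j\ge j$ for all $j$, and

$$I_Q(W)\ge\binom{r+1}2-\binom r2=r.$$

If instead $Q\in Z$ is a singular point of $C$, then $P_X$, $P_Y$ and all the $f_j$ vanish at $Q$. So every entry $\delta^if_j$ vanishes at $Q$. The determinant has multiplicity at least $r$ there, and again $I_Q(W)\ge r$.

### Step 3. Up to a monomial factor, $W$ has small degree.

We have

$$\delta(X^iY^j)=X^iY^j\,(iYP_Y-jXP_X),$$

so $\delta$ multiplies each monomial by a polynomial of bidegree at most $(m,n)$. By induction, for any monomial $M$, the polynomial $\delta^iM$ is $M$ times a polynomial of bidegree at most $(im,in)$.

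Write each $f_j$ as a combination of the monomials in $\mathcal M$, and expand $W$ by linearity in its columns. Determinants in which a monomial is repeated vanish. Each remaining term is a product of $r$ distinct members of $\mathcal M$, multiplied by a polynomial of bidegree at most $\big(m\binom r2,n\binom r2\big)$.

Let $\Pi$ be the product of all $r+h$ members of $\mathcal M$. A product of $r$ distinct members equals $\Pi/L$, where $L$ is the product of the $h$ omitted ones. Since $L$ divides $(X^aY^b)^h$, it follows that

$$R=\frac{(X^aY^b)^h}{\Pi}\,W$$

is a polynomial of bidegree at most $\big(ha+m\binom r2,\ hb+n\binom r2\big)$.

### Conclusion

Monomials are not divisible by $P$ and do not vanish at any point of $Z$. So Step 2 gives $P\nmid R$ and $I_Q(R)\ge r$ for all $Q\in Z$. Applying (1) to $R$, we get

$$rN\le h(na+mb)+mn\,r(r-1).$$

Divide by $r$, and use (2) together with $mnr<(mB)(nA)<(T+m)(T+n)$:

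$$N<\frac{2hTt}{r}+mnr<\frac{4mnht}{T}+(T+m)(T+n).\qquad\blacksquare$$

## 3. Proof of Theorem 1

Two monomials of $P^\sharp$ have exponent vectors on a line $i+j=\text{const}$. Since $g\ge1$, some exponent vector of $P$ lies off this line. So $P$ is nondegenerate.

By $G$-independence, the cosets $\lambda_iG\times\mu_iG$ are distinct. The map $(u,v)\mapsto(\lambda_iu,\mu_iv)$ identifies the zeros of $P_i$ in $G^2$ with the zeros of $P$ in the $i$-th coset. Thus the sum in Theorem 1 is the number $N$ of Theorem 2.

Take $c_0=4m^2n^2$ and $T=(ht)^{1/3}$. The hypotheses $h^2\le t$, $t\ge c_0$ and $16ht^4\le p^3$ give

$$1\le T\le t^{1/2},\qquad \frac{T^2}{h}=\Big(\frac{t^2}{h}\Big)^{1/3}\ge t^{1/2}\ge2mn,\qquad (2tT)^3=8ht^4\le p^3.$$

So Theorem 2 applies. Since $T+m\le2mT$ and $T+n\le 2nT$, it yields

$$N<8mn\,(ht)^{2/3}<12mn(m+n)g\,h^{2/3}t^{2/3}.\qquad\blacksquare$$

## 4. A bound for all $h$ and $t$

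This section is not needed for Theorem 1. It shows that Theorem 2 also removes the restrictions on $h$ and $t$.

**Corollary 3.** *With $P$ and $N$ as in Theorem 2, and for all $h$ and $t$,*

$$N\le16\max\Big\{(mnht)^{2/3},\ mnh,\ \frac{2mnht^2}{p}\Big\}.$$

*Proof.* Let $T=\min\{(mnht)^{1/3},\,t,\,p/(2t)\}$. The maximum in the statement equals $E=mnht/T$, and $T^2\le E$.

For each $x\in k$, the polynomial $P(x,Y)$ is nonzero, since $P$ is irreducible and $n\ge1$. The same holds with the variables exchanged, so $N\le ht\min\{m,n\}$. If $T\le2\max\{m,n\}$, this already gives $N\le2E$.

Otherwise $(T+m)(T+n)\le\frac94T^2$, and $h_0=\lfloor T^2/(2mn)\rfloor$ is at least $T^2/(4mn)$. Split the cosets into at most $1+4mnh/T^2$ nonempty families, each with at most $h_0$ members. Theorem 2 applies to each family with this $T$. Adding the bounds gives

$$N\le4E+\tfrac94T^2+9mnh\le16E.\qquad\blacksquare$$

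As noted in the introduction, a bound of this shape with a constant depending on $m,n$ also follows from [LQ], and for $h=1$ from [CZ]. Corollary 3 gives explicit constants for every $h$.
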